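\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bx}{{\bf x}}
\newcommand{\bU}{{\bf U}}
\newcommand{\os}{\overline{\sigma}}
\newcommand{\de}{\delta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\bpsi}{\boldsymbol\Psi}
\newcommand{\En}{E^{\rm net}}
\newcommand{\Li}{{\rm Li}_{1/2}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title{A short proof of the asymptotic formula for the Dirichlet to
Neumann map of high contrast composites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the formula of Borcea, Gorb and Wang for
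the Dirichlet to Neumann map of a composite with nearly touching,
perfectly conducting inclusions. It uses one test function and the
Cauchy--Schwarz inequality, and it gives an explicit error bound at every
frequency. We weaken a nondegeneracy assumption made in the original proof
and show that it cannot be dropped.
\end{abstract}

\section{Introduction}
\label{sect:intro}
When a potential $\psi$ is imposed on the boundary $\Gamma$ of a body $\cD$
with conductivity $\sigma$, the potential inside solves
\begin{equation}
\nabla\cdot(\sigma\nabla u)=0 \ \text{ in }\cD,\qquad u=\psi \ \text{ on }\Gamma .
\end{equation}
The Dirichlet to Neumann (DtN) map $\Lambda$ returns the boundary current
$\sigma\partial_n u$. It provides the data in impedance tomography and the
interface operator in domain decomposition. We consider it for a planar
composite where $\sigma=1$ outside many perfectly conducting disks, which
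almost touch one another and $\Gamma$.

Keller \cite{Keller} showed for periodic arrays that the energy concentrates
in the thin gaps between the inclusions, so that each gap acts as a resistor.
Without periodicity the resistors form a network. This approximation was
justified by Borcea and Papanicolaou \cite{BP} for a continuum model of high
contrast, and by Berlyand and Kolpakov \cite{BK} for perfectly conducting
disks. Its error is estimated in \cite{BN}, and a simpler justification, in a
perforated domain, is given in \cite{Novikov}. Networks also enter recent
homogenization criteria \cite{GG}. Gradient estimates for a single inclusion
close to $\Gamma$ are in \cite{AKLLL,LX}.

To approximate $\Lambda$ one must let $\psi$ oscillate on any scale. This was
done by Borcea, Gorb and Wang \cite{BGW}. They found that the energy of
$\psi=\cos k\theta$ is, to leading order, the sum of a network energy, the
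energy of the homogeneous medium, and a resonance term. Theirs is the only
earlier proof that we know. It passes to a perforated domain, splits off a
boundary layer, and constructs in the layer an approximately harmonic
potential and a divergence free flux. Both depend on $k$, and two long
appendices are needed to compute and compare the resulting bounds.

Our proof starts by subtracting the harmonic extension of $\psi$. This
removes the homogeneous energy exactly, and what remains can be interpolated
across all the gaps by one partition of unity that does not depend on $k$.
The reciprocal thickness of a gap at $\Gamma$ is, to leading order, a multiple
of a Poisson kernel. The mean of $\psi$ under this kernel excites the network,
and its variance gives the resonance term. No perforated domain, boundary
layer solution or dual variational principle is needed.

The formula is due to \cite{BGW}, and our tools are classical: Dirichlet's
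principle, Keller's parabolic approximation of a gap, Shepard's inverse
distance weights \cite{Shepard}, and the length--area argument
\cite[Chapter 4]{Ahlfors}. As in \cite{BK,Novikov}, the lower bound keeps only
the energy in the gaps. We use no result of \cite{BGW} or of the network
literature.

One point about the statement needs attention. Theorem 3.1 of \cite{BGW} is
printed without a proviso, but its proof assumes, in section 4.4.3, that the
potential drops across the boundary gaps are not too small. Without some such
assumption the formula is false. We prove an unconditional error bound, which
gives the formula under a weaker assumption than the one made there.

Section \ref{sect:form} describes the setting and section \ref{sect:results}
states the results. They are proved in section \ref{sect:proofs} and
summarized in section \ref{sect:sum}. The appendices concern only the
hypotheses.

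\section{Formulation}
\label{sect:form}
Let $\cD$ be the open disk of radius $L$ about the origin, with polar
coordinates $(r,\theta)$. The inclusions are disjoint closed disks
$\cD_1,\dots,\cD_N\subset\cD$ of radius $R$. Their centers are $\bx_i$, with
polar angles $\theta_i$, and $\Omega=\cD\setminus\bigcup_i\cD_i$. We write
$\|\cdot\|$ for the norm of $L^2(\cD)$.

\subsection{Variational principle}
The quadratic form of $\Lambda$ is $\langle\psi,\Lambda\psi\rangle=2E(\psi)$,
where
\begin{equation}
\label{eq:var}
E(\psi)=\min\left\{\tfrac12\|\nabla v\|^2:\ v\in H^1(\cD),\ \ v|_\Gamma=\psi,\ \
v|_{\cD_i}=U_i,\ \ \bU=(U_1,\dots,U_N)\in\mathbb R^N\right\}.
\end{equation}

\subsection{Asymptotic scaling regime}
Let $\de_{ij}={\rm dist}(\cD_i,\cD_j)$ and $\de_i={\rm dist}(\cD_i,\Gamma)$.
Certain pairs of inclusions are called neighbors, written $i\sim j$. The
boundary inclusions $\cD_1,\dots,\cD_{N^\Gamma}$, numbered in angular order,
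are the neighbors of $\Gamma$. We assume the following, with fixed constants
$A\ge10$ and $B$.
\begin{itemize}
\item[(G1)] The distances $\de_{ij}$ and $\de_i$ are at most $\de$ between
neighbors, and at least $R/A$ otherwise.
\item[(G2)] Each point of $\cD$ is within $AR$ of an inclusion, and each point
of $\Gamma$ is within $AR$ of a boundary inclusion.
\item[(G3)] Inclusions with $\de_{ij}\le5AR$ are joined by a path of at most
$B$ steps between neighboring inclusions.
\end{itemize}
This includes the setting of \cite{BGW}. There the neighbors are defined by the
Voronoi tessellation and are at distances of order $\de$, which implies (G1) and
(G3) by appendix \ref{ap:vor}. Property (G2) is the close packing used there:
the regions left between the gaps have size $O(R)$
\cite[section 4.4.3 and appendix B]{BGW}. Remark \ref{rem:voids} treats
arrangements with large voids.

The asymptotic regime is $\de\ll R\ll L$, that is,
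\begin{equation}
\gamma=R/L+(\de/R)^{1/4}\to0 .
\end{equation}
We always take $\gamma$ small. The positive constants $c$, $C$ and those in
$O(\cdot)$ depend only on $A$ and $B$. By (G1) and (G2),
$cL/R\le N^\Gamma\le CL/R$.

\section{Results}
\label{sect:results}
The network has the conductances
\begin{equation}
\os_{ij}=\pi\sqrt{R/\de_{ij}}\quad(i\sim j),\qquad
\os_i=\pi\sqrt{2R/\de_i}\quad(i\le N^\Gamma).
\end{equation}
Its energy for boundary potentials $\bpsi=(\Psi_1,\dots,\Psi_{N^\Gamma})$ is
\begin{equation}
\En(\bpsi)=\min_{\bU\in\mathbb R^N}\ \frac12\Big\{\sum_{i=1}^{N^\Gamma}
\os_i(U_i-\Psi_i)^2+\sum_{i\sim j}\os_{ij}(U_i-U_j)^2\Big\},
\end{equation}
with each pair counted once. With $\Li(z)=\sum_{n\ge1}z^n/\sqrt n$, we also set
\begin{equation}
a_i=\frac{\sqrt{2R\de_i}}{L},\qquad
\cR_{i,k}=\frac{\os_i}{4}\left[\sqrt{\frac{2k\de_i}{\pi L}}\,
\Li\big(e^{-2k\de_i/L}\big)-e^{-2ka_i}\right].
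\end{equation}

\subsection{A single Fourier mode}
\begin{theorem}
\label{thm}
Let $\psi=\cos k\theta$ with $k\ge1$, let $\Psi_i=e^{-ka_i}\cos k\theta_i$, and
put
\begin{equation}
\cE=\En(\bpsi)+\frac{k\pi}{2}+\cR_k,\qquad
\cR_k=\sum_{i=1}^{N^\Gamma}\cR_{i,k},\qquad \mu=\sqrt{kL/R}.
\end{equation}
For every $k$ we have
\begin{equation}
\label{eq:main}
|E(\psi)-\cE|\le C\Big(\gamma|\cE|+\sqrt{\mu|\cE|}+\mu\Big).
\end{equation}
Consequently,
\begin{equation}
\label{eq:asy}
\langle\psi,\Lambda\psi\rangle=2E(\psi)=2\cE\,[1+o(1)]
\end{equation}
holds uniformly over any set of frequencies on which, uniformly,
\begin{equation}
\label{eq:cond}
\big[\En(\bpsi)+k\big]/\mu\to\infty .
\end{equation}
\end{theorem}

To compare with \cite{BGW}, let $\eta=kR/L$, so that $\mu=\sqrt\eta\,L/R$ and
$k=\sqrt\eta\,\mu$. The assumption in \cite[section 4.4.3]{BGW} is that the
drops $|U_i-\Psi_i|$ in the network are of order $e^{-\eta\sqrt{\de/R}}$. For
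$\eta\le\sqrt{R/\de}$ it gives
$\En\ge c(L/R)\sqrt{R/\de}\ge c(R/\de)^{1/4}\mu$. For larger $\eta$ we have
$k\ge(R/\de)^{1/4}\mu$. Thus that assumption implies \eqref{eq:cond} for all $k$
at once, and we recover \cite[Theorem 3.1]{BGW}, uniformly in $k$.

Without that assumption there are three regimes. If $\eta\to\infty$, condition
\eqref{eq:cond} always holds. If $\eta\to0$, it is necessary as well as
sufficient for \eqref{eq:asy}, as shown in appendix \ref{ap:low}. For $\eta$ of
order one, note that consecutive boundary inclusions are joined by paths of
bounded length, by (G2) and (G3), so that
\[
\En(\bpsi)\ge c\sqrt{R/\de}\ \sum_i(\Psi_{i+1}-\Psi_i)^2 .
\]
Hence \eqref{eq:cond} can fail in this regime only by aliasing, when the mean
square of $\Psi_{i+1}-\Psi_i$ is $O(\sqrt{\de/R})$. Appendix \ref{ap:alias} gives
such an example, in which \eqref{eq:asy} is false however fast $\de$ tends to
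zero.

\subsection{General boundary potentials}
The same proof gives the formula of \cite[Corollary 3.2]{BGW} with an error
bound. Let $\Lambda_o$ be the DtN map of $\cD$ without inclusions.

\begin{corollary}
\label{cor}
Let $\psi=\sum_{k=0}^K{\rm Re}(z_ke^{\ii k\theta})$ and
$\Psi_i=\sum_{k=0}^Ke^{-ka_i}{\rm Re}(z_ke^{\ii k\theta_i})$. Then
\eqref{eq:main} holds, with $C$ independent of $K$, for
$\mu=\sqrt{L/R}\,\big(\sum_k k^{1/4}|z_k|\big)^2$ and
\[
\cE=\En(\bpsi)+\frac12\langle\psi,\Lambda_o\psi\rangle+
\sum_{i=1}^{N^\Gamma}\sum_{k,m=1}^Ke^{-|k-m|a_i}\,\cR_{i,\min(k,m)}\,
{\rm Re}\big(z_k\bar z_me^{\ii(k-m)\theta_i}\big).
\]
\end{corollary}

\section{Method of proof}
\label{sect:proofs}
We compare $2E(\psi)-k\pi$ with a reduced energy, which is computed exactly in
section \ref{sect:red}. Sections \ref{sect:gaps} and \ref{sect:ref} describe the
gaps and the harmonic extension of $\psi$. The two bounds are in sections
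\ref{sect:low} and \ref{sect:up}, and are combined in section \ref{sect:end}.

By scale invariance we take $L=1$. We treat $\cD_0=\mathbb R^2\setminus\cD$ as one
more inclusion, and put
\[
d_i(\bx)={\rm dist}(\bx,\cD_i),\qquad \nu=\min\{k,\mu\}.
\]
Thus $d_0=1-r$.

\subsection{The reduced energy}
\label{sect:red}
An edge $e$ is a pair $\{i,j\}$ with $i\sim j$, or a pair $\{i,0\}$ with
$1\le i\le N^\Gamma$. It carries a parabola $p_e$ and, for given $\bU$, a jump
$J_e$:
\[
\begin{array}{lll}
p_e(t)=\de_{ij}+t^2/R,\quad & J_e(t)=U_i-U_j, & \text{for interior edges }\{i,j\},\\[3pt]
p_e(t)=\de_i+t^2/(2R),\quad & J_e(t)=U_i-\psi(\theta_i+t),\quad &
\text{for boundary edges }\{i,0\}.
\end{array}
\]
The reduced energy $Q$, and a form $T$ that will absorb the errors, are
\[
Q(\bU)=\sum_e\int_{\mathbb R}\frac{J_e^2}{p_e}\,dt,\qquad
T(\bU)=\sum_e\int_{\mathbb R}\frac{R\,J_e^2}{R^2+t^2}\,dt .
\]
Let $Q_*=\min Q$ and $\cE_*=(k\pi+Q_*)/2$.

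\begin{lemma}
\label{lem:red}
We have $0\le\cE_*-\cE\le C\mu$ and $T(\bU)\le C\sqrt{\de/R}\;Q(\bU)+C\nu$.
\end{lemma}

\begin{proof}
For an interior edge, $\int dt/p_e=\os_{ij}$. For a boundary edge,
\[
\frac1{p_e(t)}=\os_iP_i(t),\qquad P_i(t)=\frac{a_i}{\pi(a_i^2+t^2)},\qquad
\int_{\mathbb R}e^{\ii\xi t}P_i(t)\,dt=e^{-|\xi|a_i}.
\]
Under the probability density $P_i$, the function $\cos k(\theta_i+t)$ has mean
$\Psi_i$ and second moment $(1+e^{-2ka_i}\cos2k\theta_i)/2$, hence variance
$(1-e^{-2ka_i})/2$. Therefore
\begin{equation}
\label{eq:Q}
Q(\bU)=\sum_i\os_i(U_i-\Psi_i)^2+\sum_{i\sim j}\os_{ij}(U_i-U_j)^2
+\sum_i\frac{\os_i}{2}\big(1-e^{-2ka_i}\big).
\end{equation}
Minimizing over $\bU$, we find
\begin{equation}
\label{eq:Z}
\cE_*-\cE=\frac{\sqrt{\pi kR}}{2}\sum_{i=1}^{N^\Gamma}Z(2k\de_i),\qquad
Z(\lambda)=\sqrt{\pi/\lambda}-\Li(e^{-\lambda}).
\end{equation}
Here $Z$ is the integral over $(0,\infty)$ of the decreasing function
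$e^{-\lambda s}/\sqrt s$, minus its sum over $s=1,2,\dots$. So
$e^{-\lambda}\le Z(\lambda)\le2$, and the first claim follows from
$N^\Gamma\le C/R$.

For the second claim, split each boundary jump into $U_i-\Psi_i$ and
$\Psi_i-\psi(\theta_i+t)$. All conductances exceed $\sqrt{R/\de}$, so by
\eqref{eq:Q} the terms $U_i-\Psi_i$ and $U_i-U_j$ contribute at most
$C\sqrt{\de/R}\,Q$ to $T$. Since $a_i\le R$, we have
$|\Psi_i-\psi(\theta_i+t)|\le2\min\{1,k\sqrt{R^2+t^2}\}$. These terms contribute
at most
\[
CN^\Gamma R\int_{\mathbb R}\min\Big\{k^2,\frac1{R^2+t^2}\Big\}dt
\le C\min\{k,1/R\}\le C\nu .\qedhere
\]
\end{proof}

For $|t|\ge R/4$ we have $1/p_e\le CR/(R^2+t^2)$. Hence, for any factors
$\beta_e(t)=1+O(R+p_e(t)/R)$,
\begin{equation}
\label{eq:stable}
\sum_e\int_{|t|<R/4}\beta_e\frac{J_e^2}{p_e}\,dt
=[1+O(R)]\,Q+O(T)=[1+O(\gamma)]\,Q+O(\nu).
\end{equation}

\subsection{The gaps}
\label{sect:gaps}
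For an interior edge $e=\{i,j\}$, let $t$ be the signed distance to the line
through $\bx_i$ and $\bx_j$. For a boundary edge, where $j=0$, let
$t=\theta-\theta_i\in[-\pi,\pi]$. For $|t|<R/4$, the level line of $t$ contains
an open segment $S_e(t)$ between $\cD_i$ and $\cD_j$. Its length is $h_e(t)$, and
$s$ denotes arc length on it. The gap $\Pi_e$ is the union of these segments. Its
area element is $[1+O(R)]\,ds\,dt$.

\begin{lemma}
\label{lem:gap}
\begin{itemize}
\item[\rm(a)] We have $h_e<R/10$, and $d_l>R/10$ on $\Pi_e$ for all $l\notin e$.
In particular, the gaps are disjoint subsets of $\Omega$.
\item[\rm(b)] On $S_e(t)$, the ratios $h_e/p_e$ and $(d_i+d_j)/p_e$ lie in
$[1/2,2]$ and equal $1+O(R+p_e/R)$.
\item[\rm(c)] For any $i\ne j$ and $\bx\in\Omega$ we have $d_i+d_j\ge cR$, unless
$e=\{i,j\}$ is an edge and $\bx\in\Pi_e$.
\end{itemize}
\end{lemma}

\begin{proof}
First,
\begin{equation}
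\label{eq:three}
\text{no point of $\overline\cD$ is within $R/10$ of three of the sets }
\cD_0,\dots,\cD_N .
\end{equation}
Otherwise, after replacing $\cD_0$ by the nearest disk of radius $R$ that touches
$\Gamma$ from outside, three nonoverlapping disks would have centers within $1.1R$
of the point. Two of the centers subtend an angle of at most $2\pi/3$ there, so
their distance would be at most $1.1\sqrt3R<2R$.

Let $e=\{i,j\}$ be an edge with $i\ge1$. If $j\ge1$, let $\ell_i$ be the component
of $\bx-\bx_i$ along $\bx_j-\bx_i$, and let $\kappa=1$. If $j=0$, let
$\ell_i=r-|\bx_i|$ and $\kappa=4r|\bx_i|\sin^2(t/2)/t^2\le1$. In both cases
$|\bx-\bx_i|^2=\ell_i^2+\kappa t^2$. Outside $\cD_i$ this distance is $R+d_i$, so
\begin{equation}
\label{eq:q}
q_i:=R+d_i-\ell_i\ge0\qquad\text{satisfies}\qquad q_i\,(2R+2d_i-q_i)=\kappa t^2 .
\end{equation}
Put $q_0=0$. From $\ell_i+\ell_j=2R+\de_{ij}$, or from $\ell_i+d_0=R+\de_i$, we get
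\[
d_i+d_j=p_e(0)+q_i+q_j .
\]
The length $h_e$ is given by the same right hand side, with each $q$ evaluated at
its own end of the segment. There $q_i=R-\sqrt{R^2-\kappa t^2}<R/30$, so
$h_e<R/10$. Since $d_i+d_j\le h_e$ on the segment, (a) follows from
\eqref{eq:three}.

On the segment, $\kappa=1+O(R)$ and $|2d_i-q_i|\le2h_e<R/5$. By \eqref{eq:q},
$q_i$ equals $t^2/(2R)$ times a factor that lies in $[1/2,2]$ and is
$1+O(R+h_e/R)$. This gives (b).

In (c), pairs that are not edges are covered by (G1). For an edge, suppose that
$d_i+d_j<R/200$. Then $q_i<R/200$ and $\kappa\ge1/3$, so \eqref{eq:q} gives
$|t|<R/4$ and $\ell_i>0$. Likewise $\ell_j>0$ if $j\ge1$. Thus $\bx\in\Pi_e$.
\end{proof}

\subsection{Subtracting the harmonic extension}
\label{sect:ref}
The function $u_o=r^k\cos k\theta$ is harmonic, with $\|\nabla u_o\|^2=k\pi$, and
$\nabla u_o$ is orthogonal to gradients of functions in $H_0^1(\cD)$. Writing
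$v=u_o+w$ in \eqref{eq:var} gives the identity
\begin{equation}
\label{eq:X}
X:=2E(\psi)-k\pi=\min\left\{\|\nabla w\|^2:\ w\in H^1_0(\cD),\ \
w|_{\cD_i}=U_i-u_o,\ \ \bU\in\mathbb R^N\right\}.
\end{equation}
From now on we need only one fact about $u_o$:
\begin{equation}
\label{eq:uo}
\max\big\{|u_o-\psi(\theta)|,\ d_0|\nabla u_o|\big\}\le1-r^k\le\min\{1,kd_0\}.
\end{equation}

Let $h(\theta)=h_{\{i,0\}}(\theta-\theta_i)$ on the disjoint arcs
$|\theta-\theta_i|<R/4$, $i\le N^\Gamma$, and let $h(\theta)=R$ elsewhere. All
errors caused by $u_o$ will be bounded by the function
\[
f=\min\Big\{k,\ \frac1{d_0+h(\theta)}\Big\}.
\]
Integrating first in the radius, we obtain
\begin{equation}
\label{eq:f}
\|f\|^2\le\int_0^{2\pi}\min\{2k,1/h\}\,d\theta\le C\nu .
\end{equation}
Indeed, the integral is at most $4\pi k$. It is also at most $C\mu$, because each
of the $N^\Gamma$ arcs contributes at most
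$\int_{\mathbb R}\min\{2k,4R/t^2\}\,dt\le C\sqrt{kR}$, and off the arcs the
integrand is at most $\sqrt{2k/R}$.

\subsection{The lower bound}
\label{sect:low}
The increment of $u_o$ along any segment $S_e(t)$ is at most
$11\int_{S_e(t)}f\,ds$ in absolute value. In a boundary gap this follows from
\eqref{eq:uo} and $d_0\le h$. In an interior gap $h\le R\le10d_0$, so
$|\nabla u_o|\le\min\{k,1/d_0\}\le11f$.

Let $w$ and $\bU$ attain the minimum in \eqref{eq:X}, and put $G=|\nabla w|+11f$.
The increment of $u_o+w$ along $S_e(t)$ is $J_e(t)$. Hence, for almost every $t$,
\[
J_e(t)^2\le\Big(\int_{S_e(t)}G\,ds\Big)^2\le h_e(t)\int_{S_e(t)}G^2\,ds .
\]
Divide by $h_e$, integrate in $t$, and sum over the disjoint gaps. Lemma
\ref{lem:gap}(b) and \eqref{eq:stable} give
$(1-C\gamma)Q(\bU)\le\|G\|^2+C\nu$. With \eqref{eq:f} we conclude that
\begin{equation}
\label{eq:lower}
(1-C\gamma)\sqrt{Q_*}\le\sqrt X+C\sqrt\nu .
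\end{equation}

\subsection{The upper bound}
\label{sect:up}
For $l=0,\dots,N$ define in $\Omega$
\[
\omega_l=\Big(\frac1{d_l}-\frac1{2AR}\Big)_+,\qquad W=\sum_{l=0}^N\omega_l,\qquad
\phi_l=\frac{\omega_l}{W}.
\]
At each point at most $C$ weights are nonzero, and $W\ge1/(2\min_ld_l)$ by (G2).
Multiplying numerator and denominator by $d_i$ near $\cD_i$, we see that the
$\phi_l$ extend to a Lipschitz partition of unity on $\overline\cD$, with
$\phi_i=1$ on $\cD_i$ and $\phi_0=1$ on $\Gamma$.

\begin{lemma}
\label{lem:pu}
At almost every point of $\cD$, for all real numbers $b_0,\dots,b_N$,
\begin{equation}
\label{eq:pu}
\Big|\sum_{l=0}^Nb_l\nabla\phi_l\Big|\le
\sum_{e=\{i,j\}}\frac{|b_i-b_j|}{d_i+d_j}\,1_{\Pi_e}
+\frac CR\max\big\{|b_l-b_n|:\ d_l,d_n\le2AR\big\}.
\end{equation}
\end{lemma}

\begin{proof}
The left hand side vanishes in the inclusions. In $\Omega$,
\[
\sum_lb_l\nabla\phi_l=\sum_{l<n}(b_l-b_n)\,
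\frac{\omega_n\nabla\omega_l-\omega_l\nabla\omega_n}{W^2},
\]
and only pairs with $d_l,d_n\le2AR$ contribute. Since $\omega_l\le1/d_l$ and
$|\nabla\omega_l|\le1/d_l^2$, the fraction has norm at most
$(d_l+d_n)/(d_ld_nW)^2$. We always have $4d_ld_nW\ge d_l+d_n$, so the norm is at
most $16/(d_l+d_n)$. By Lemma \ref{lem:gap}(c) this is at most $C/R$, unless
$\{l,n\}$ is an edge and the point lies in its gap. In that case $d_l<R/10$ and
\[
d_ld_nW\ge d_ld_n(\omega_l+\omega_n)\ge(d_l+d_n)(1-d_l/R),
\]
so the norm is at most $1/(d_l+d_n)+3/R$.
\end{proof}

Taking $b_0=1$ and all other $b_l=0$, and using Lemma \ref{lem:gap}(b), we get the
first of the inequalities
\begin{equation}
\label{eq:phi0}
|\nabla\phi_0|\le\frac{C}{d_0+h},\qquad 1-\phi_0\le\frac{Cd_0}{d_0+h}.
\end{equation}
The second is trivial if $d_0\ge h$, and otherwise follows by integrating the first
along the radius from $\Gamma$.

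Now let $\bU$ minimize $Q$. Our test function for \eqref{eq:X} is
\begin{equation}
w=\sum_{i=1}^N\phi_i\,(U_i-u_o).
\end{equation}
With the notation $U_0=\psi(\theta)$, its gradient is
\[
\nabla w=\sum_{l=0}^NU_l\nabla\phi_l+(u_o-\psi)\nabla\phi_0-(1-\phi_0)\nabla u_o .
\]
By \eqref{eq:uo} and \eqref{eq:phi0}, the last two terms are bounded by
$C\min\{1,kd_0\}/(d_0+h)\le Cf$. Lemma \ref{lem:pu} then gives
\begin{equation}
\label{eq:gradw}
|\nabla w|\le g+CM/R+Cf,\qquad g=\sum_{e=\{i,j\}}\frac{|J_e|}{d_i+d_j}\,1_{\Pi_e},
\end{equation}
where $M(\bx)$ is the maximum in \eqref{eq:pu} for $b_l=U_l$. Integrating along the
segments, Lemma \ref{lem:gap}(b) and \eqref{eq:stable} yield
\[
\|g\|^2\le(1+C\gamma)Q_*+C\nu .
\]

It remains to bound $M$. Any two inclusions within $2AR$ of $\bx$ are joined by a
path as in (G3). If $d_0\le2AR$, then (G2) provides a boundary inclusion $\cD_i$
within $3AR$ of $\bx$. It is joined to those inclusions by such paths as well, and
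$U_i-U_0=J_{\{i,0\}}(\theta-\theta_i)$ with $|\theta-\theta_i|\le CR$. Thus
$M^2\le C\sum J_e^2$, summed over the edges whose gaps lie within $CR$ of $\bx$.
Each edge is counted only on a disk of radius $CR$, so
\[
\|M/R\|^2\le\frac CR\sum_e\int_{|t|\le CR}J_e^2\,dt\le CT(\bU)\le C\gamma^2Q_*+C\nu
\]
by Lemma \ref{lem:red}. Taking norms in \eqref{eq:gradw}, we obtain
\begin{equation}
\label{eq:upper}
\sqrt X\le(1+C\gamma)\sqrt{Q_*}+C\sqrt\nu .
\end{equation}

\subsection{The energy estimate}
\label{sect:end}
\begin{proof}[Proof of Theorem \ref{thm}]
We have $2(E-\cE_*)=X-Q_*$ and $Q_*\le2\cE_*$. So \eqref{eq:lower} and
\eqref{eq:upper} give
\begin{equation}
\label{eq:star}
|E(\psi)-\cE_*|\le C\big(\gamma\cE_*+\sqrt{\nu\cE_*}+\nu\big).
\end{equation}
Since $\nu\le\mu$ and $|\cE_*-\cE|\le C\mu$, this proves \eqref{eq:main}. By
\eqref{eq:Q}, $\cE\ge\cE_*-C\mu\ge\En+k\pi/2-C\mu$. Hence \eqref{eq:cond} implies
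$\cE/\mu\to\infty$, and \eqref{eq:asy} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Identity \eqref{eq:X} holds with $\langle\psi,\Lambda_o\psi\rangle$ in place of
$k\pi$. The quantities $u_o-\psi$, $\nabla u_o$ and $\Psi_i-\psi(\theta_i+t)$ are
linear in $\psi$, and our bounds on them do not depend on the phase of a mode. By
the triangle inequality, the argument gives \eqref{eq:star} with the new $\mu$ in
place of $\nu$. Under $P_i$, the function $\psi(\theta_i+t)$ has mean $\Psi_i$ and
variance
\[
\frac12\sum_{k,m=1}^Ke^{-|k-m|a_i}\big(1-e^{-2\min(k,m)a_i}\big)\,
{\rm Re}\big(z_k\bar z_me^{\ii(k-m)\theta_i}\big).
\]
As in \eqref{eq:Z}, it follows that
$|\cE_*-\cE|\le C\sum_{k,m}|z_kz_m|\sqrt{\min(k,m)/R}\le C\mu$.
\end{proof}

\begin{remark}
\label{rem:voids}
Under (G1) alone, Theorem \ref{thm} holds with $\mu+N$ in place of $\mu$. Only the
upper bound used (G2) and (G3). Replace $d_0$ by $\min\{d_0,R\}$ in $\omega_0$ and
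in Lemma \ref{lem:pu}, which then needs no (G2). By truncation we may take
$|U_i|\le1$. Then $M/R$, and $(u_o-\psi)\nabla\phi_0$ where $d_0>R$, are $O(1/R)$
and vanish farther than $2AR$ from the inclusions. Their squared norms are $O(N)$,
and the other estimates are unchanged.
\end{remark}

\section{Summary}
\label{sect:sum}
Each of the three terms in the formula of \cite{BGW} has a simple source. The
homogeneous energy splits off by orthogonality. The network excitation and the
resonance term come from the mean and the variance of $\psi$ under the Poisson
kernels of the boundary gaps. The polylogarithm does not affect the leading order:
replacing $\sqrt{2k\de_i/(\pi L)}\,\Li(e^{-2k\de_i/L})$ by $1$ turns $\cE$ into
$\cE_*$, a change of $O(\sqrt{kL/R})$. This is why the boundary layer does not have
to be resolved, and why one interpolation serves all frequencies.

\appendix
\section{Voronoi neighbors}
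\label{ap:vor}
In \cite{BGW}, two inclusions are neighbors if their Voronoi cells share an edge,
and the boundary inclusions are those whose cells meet $\Gamma$. Let $\de$ bound
the corresponding distances. We check (G1) and (G3) with the empty disk criterion
of Gabriel and Sokal \cite{GS}.

If the closed disk with diameter $[\bx_i,\bx_j]$ contains no other center, the two
cells share an edge through its midpoint. Otherwise some third center satisfies
\[
|\bx_i-\bx_l|^2+|\bx_l-\bx_j|^2\le|\bx_i-\bx_j|^2 .
\]
By induction on the distance, $\bx_i$ and $\bx_j$ are joined by a path of neighbors
whose squared step lengths sum to at most $|\bx_i-\bx_j|^2$. It has at most
$|\bx_i-\bx_j|^2/(4R^2)$ steps. This proves (G3), and shows that
$\de_{ij}\ge(2\sqrt2-2)R$ unless $i\sim j$. Finally, if $\de_i<R/10$, the point of
$\Gamma$ nearest to $\cD_i$ lies in the cell of $\cD_i$ by \eqref{eq:three}. This
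completes (G1).

\section{Necessity of a nondegeneracy condition}
We keep $L=1$.

\subsection{Low frequencies}
\label{ap:low}
Suppose that $kR\to0$ and that $(\En+k)/\mu$ stays bounded along a sequence. Then
$\nu=k=o(\mu)$. Since $\os_i(1-e^{-2ka_i})\le4\pi kR$, equation \eqref{eq:Q} shows
that $\cE_*/\mu$ is bounded, and hence so is $|\cE|/\mu$. Now \eqref{eq:star} gives
$E=\cE_*+o(\mu)$, while \eqref{eq:Z} and $Z(\lambda)\ge e^{-\lambda}$ give
$\cE_*-\cE\ge c\mu$. So \eqref{eq:asy} fails.

This happens for $k=1$ when all gap widths are comparable to $\de$ and
$R^2\le\de\ll R$. Indeed, taking $U_i$ to be the first coordinate of $\bx_i$ gives
$\En\le C\sqrt{R/\de}\le C\mu$.

\subsection{Aliasing}
\label{ap:alias}
Take a ring of $n$ inclusions at the angles $\theta_i=2\pi i/n$, each at distance
$\de$ from $\Gamma$ and from the next. It satisfies the hypotheses stated in
\cite[section 2]{BGW}. Adding interior inclusions at distance at least $R$ from
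$\Gamma$ changes nothing below. Let $k=n\to\infty$ and $\de/R\to0$, so that
$kR\to\pi$. All the $\Psi_i$ are equal, so $\En=0$. From \eqref{eq:Q}, \eqref{eq:Z}
and $Z\le2$,
\[
\cE_*/n\to\pi^2+\pi/2,\qquad \liminf\cE/n\ge\pi^2-\pi/2>8.29 .
\]

In the sector $|t|\le\pi/n$, with $t=\theta-\theta_i$, define
\[
v=1-(1-\cos nt)\Big(1-\frac{2Rd_0}{\kappa_0t^2}\Big)_+ ,
\]
where $\kappa_0=1-CR$ is a lower bound for $\kappa$ on $\cD_i$. On $\cD_i$ we have
$\kappa t^2\le R^2-\ell_i^2\le2Rd_0$, so $v=1$ there, and $v$ is admissible in
\eqref{eq:var}. Pass to the variables $x=t/R$ and $y=d_0/R$, and let
$F(x)=1-\cos\pi x$. In the limit, $1-v$ becomes $F(x)(1-2y/x^2)_+$ on $|x|<1$.
Integration in $y$ gives
\begin{align*}
\limsup\frac{E(\psi)}n&\le\int_0^1\Big[\frac{2F^2}{x^2}+\frac{x^2F'^2}{6}
+\frac{xFF'}{3}+\frac{2F^2}{3}\Big]dx\\
&=4\pi\,{\rm Si}(\pi)-2\pi\,{\rm Si}(2\pi)+\frac{\pi^2}{36}-\frac{53}{8}<8.02,
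\end{align*}
where ${\rm Si}(\pi)=1.8519\ldots$ and ${\rm Si}(2\pi)=1.4181\ldots$ are values of
the sine integral. Thus \eqref{eq:asy} fails, at whatever rate $\de/R$ tends to
zero.

\end{document}
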